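\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\ft}{\mathfrak{t}}
\newcommand*{\la}{\lambda}
\newcommand*{\ka}{\kappa}
\newcommand*{\ga}{\gamma}
\renewcommand*{\phi}{\varphi}
\newcommand*{\sst}{\textnormal{ss}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
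\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A Verlinde Formula for Decorated Swamps]
{A Sharp Vanishing Theorem and a Verlinde Formula for Decorated Swamps on a Smooth Projective Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The swamps of A.~Schmitt and the decorated swamps of N.~Beck provide one construction for the moduli spaces of pairs, quadric bundles, twisted Higgs bundles, parabolic bundles and bundles with a level structure. In this work we count the theta functions on these spaces, for every simple simply connected group and every representation, when the twisting line bundle has large degree. The main step is a vanishing theorem on the stack of principal bundles. Without a local decoration it holds as soon as the level $k$ satisfies $k+h^\vee>(\chi,2\varrho)$ for all highest weights $\chi$ of the representation. This bound is independent of the genus, of the stability parameter and of the multiplicities in the representation. It is optimal: whenever it is violated, higher cohomology occurs on a moduli space of swamps for some multiple of the representation.
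\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Consider a smooth projective complex curve $X$ of genus $g$ with a marked point $x_0$, and a simple simply connected group $G$. The Verlinde formula gives the dimension of the space of theta functions on the moduli space of $G$-bundles on $X$, with or without a parabolic structure. It can be divided into two statements, the computation of an Euler characteristic and the vanishing of higher cohomology. A general form of the second statement is due to Teleman \cite{Tel98,Tel00}.

Formulas of this kind are also known for certain bundles with a global decoration. Thaddeus \cite{Tha} treated rank two bundles with a section. For Higgs bundles the formula was proved by Halpern-Leistner \cite{HL16} and by Andersen--Gukov--Pei \cite{AGP}. The vanishing theorem behind it goes back to Frenkel--Teleman \cite{FT} and is specific to the adjoint representation.

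The general global decoration is a non-zero homomorphism $\phi:E_V\to L$, where $E_V$ is the vector bundle associated with a representation $V$ and $L$ is a line bundle. Schmitt \cite{Sch} calls such an object a swamp. Beck \cite{Beck} added a local decoration over $x_0$ and, for vector bundles, constructed projective moduli spaces of the resulting decorated swamps. Euler characteristics in this generality are accessible through the index formula of Teleman--Woodward \cite{TW}, which Halpern-Leistner and Fernandez Herrero \cite{HLH} have extended to semistable gauged maps with a linear target. To turn an index into a dimension one needs a vanishing theorem. The theorem of Kodaira is of limited use here, because the canonical bundle of the moduli space contains a power of the determinant line bundle which grows with the Dynkin index of $V$.

In this work we show that vanishing is governed by a much smaller invariant. This is the \emph{height} $\hgt(V)$, the maximum of $(\chi,2\varrho)$ over the weights $\chi$ of $V$. Let $h$ be the dual Coxeter number. If $k+h>\hgt(V)$ and $\deg(L)$ exceeds an explicit bound, then the theta bundle of level $k$ on the moduli stack of semistable swamps has no higher cohomology. If $k+h\le\hgt(V)$, the same statement is false for some $V^{\oplus m}$. With a local decoration we obtain vanishing under a slightly stronger inequality. In both situations the number of theta functions is an explicit deformation of the Verlinde sum. The precise statement is Theorem~\ref{main_thm}.

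The proof has two parts. The first takes place on the stack of all $G$-bundles and needs no condition on $L$. Tensor powers of the space of global decorations are integrals over $X^m$, and we apply Teleman's Borel--Weil--Bott theorem over each point of $X^m$. (Fiberwise arguments of this kind are used for the universal vector bundle by Lee--Moon \cite{LM}.) Higher cohomology does occur along the diagonals. An inequality for lengths in the affine Weyl group shows that its degree never exceeds the codimension of the diagonal, and this is enough. In the second part we pass to the semistable locus by the method of \cite{Tel00}. The instability stratification is built from Kempf's convexity argument \cite{Kempf}, as in \cite{HLH}. A local decoration destroys convexity in general. It is restored by the condition that the weights of the local decoration lie in the fundamental alcove, which follows from the hypothesis $a_2\delta_2<1$ of \cite{Beck}.

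For small $\deg(L)$ a moduli space of swamps may have excess dimension. In that range we prove vanishing only on the derived stack of all pairs $(E,\phi)$, and we make no claim about the semistable locus.

\subsection*{Notation and Conventions}
We fix a maximal torus $T\subset G$ and a system of positive roots, with highest root $\theta$ and half sum $\varrho$. The real span $\ft$ of the coroot lattice $Q^\vee$ is identified with its dual by the invariant inner product with $(\theta,\theta)=2$. Thus
\[
 (\varrho,\theta)=h-1\,,\qquad \sum_{\alpha>0}(\alpha,\ga)^2=h\|\ga\|^2\quad\text{for }\ga\in\ft\,.
\]
We set $\hgt(\ga):=\sum_{\alpha>0}|(\alpha,\ga)|$. This is a Weyl invariant norm, equal to $(\ga,2\varrho)$ for dominant $\ga$. For a representation $V$ we denote by $\hgt(V)$, $\lev(V)$ and $\|V\|$ the maxima of $\hgt(\chi)$, $(\chi,\theta)$ and $\|\chi\|$ over the weights $\chi$ of $V$. Note that $|(\chi,\alpha)|\le\lev(V)$ for every weight $\chi$ and every root $\alpha$. The points of $\PP(V)$ are the lines in $V^\vee$.

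We write $\Bun$ for the stack of $G$-bundles on $X$, $\mc E$ for the universal bundle, $\pi:X\times\Bun\to\Bun$ for the projection and $\mc D$ for the positive generator of the Picard group of $\Bun$. The restriction of $\mc E_V$ to $\{x\}\times\Bun$ is denoted by $V_x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
We first fix our conventions for filtrations and instability strata. Then we state the two results on the cohomology of $\Bun$ on which this work relies.

\subsection{Filtrations of Principal Bundles}
\label{subsec:filtrations}
A \emph{filtration} of a $G$-bundle $E$ consists of a dominant $\la\in\ft$ and a reduction $E_P$ to the parabolic subgroup $P$ whose roots are those with $(\alpha,\la)\ge0$. We usually denote it by $\la$ alone. It defines subbundles $E_V^{\ge a}\subset E_V$ for $a\in\RR$. Its \emph{degree} is the vector $d\in\ft$, orthogonal to the roots of the Levi factor, such that $(\chi,d)$ is the degree of the line bundle associated with $E_P$ and $\chi$, for every character $\chi$ of $P$. We set
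\[
 M(\la):=-(\la,d)\,.
\]
A filtration is determined by its generic fiber, and $E$ is generically trivial. Every split maximal torus in the automorphism group of the generic fiber therefore yields a Euclidean space of filtrations, called an \emph{apartment}. Any two filtrations lie in a common apartment.

Let $\gr E$ be the $G$-bundle induced by the Levi quotient of $E_P$. If $\la$ is rational, a positive multiple of it defines an action of $\CC^*$ on $\gr E$. We divide all weights of this action by that multiple. The weight on the fiber of $\mc D$ is then $M(\la)$.

Let $\iota(E)$ be the smallest number $\iota\ge0$ with $M(\la)\ge-\iota\|\la\|$ for all filtrations. The Harder--Narasimhan filtration, normalized by $\la=d$, satisfies $\|\la\|=\iota(E)$. The condition $\iota(E)\le R$ defines an open substack $\Bun^{\le R}$ of finite type, and the Harder--Narasimhan slopes of $E_V$ have absolute value at most $\iota(E)\|V\|$ (see \cite{AB}).

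\subsection{Kempf--Ness Strata}
Let $\mc Y$ be a smooth stack of finite type with affine diagonal. A \emph{filtered object} is a morphism $[\mathbb A^1/\CC^*]\to\mc Y$, and its restriction to the origin is the associated \emph{graded object}. A \emph{Kempf--Ness stratum} is an open substack $\mc S$ of the stack of filtered objects which is preserved by $\gr$ and for which the forgetful morphism $\mc S\to\mc Y$ is a closed immersion. Such a stratum is smooth. Its \emph{center} $\mc Z$ is the stack of its graded objects. Our signs are such that the normal bundle $N$ has negative weights on $\mc Z$.

\begin{prop}[\cite{Tel00}, \cite{HL20}] \label{prop:KN}
 If a perfect complex $\mc F$ on $\mc Y$ has negative weights on $\mc Z$, then $R\Gamma(\mc Y,\mc F)\to R\Gamma(\mc Y\setminus\mc S,\mc F)$ is an isomorphism.
\end{prop}

Indeed, the cohomology with support in $\mc S$ is filtered by shifts of
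\begin{equation} \label{eq:pieces}
 R\Gamma\big(\mc Z,\mc F\otimes\det N\otimes\Sym^iN\otimes\Sym^j\mathbb L_{\mc S/\mc Z}\big)\,,\qquad i,j\ge0\,.
\end{equation}
The relative cotangent complex $\mathbb L_{\mc S/\mc Z}$ also has negative weights, and only the part of weight zero contributes. The Harder--Narasimhan strata of $\Bun$ are Kempf--Ness strata. This gives the following relative form of the finiteness argument of \cite{TW}.

\begin{cor} \label{cor:truncation}
 Let $k\ge1$, let $S$ be a smooth variety and let $p:S\times\Bun\to S$ be the projection. Suppose that the perfect complex $\mc F$ on $S\times\Bun$ has weights at most $kc\|\la\|$ on the center of every Harder--Narasimhan stratum, for some $c\ge 0$. Then $Rp_*(\mc D^k\otimes\mc F)$ can be computed on $S\times\Bun^{\le R}$ for any $R\ge c$. It is a perfect complex and its formation commutes with derived restriction to points of $S$.
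\end{cor}
\begin{proof}
 The weight of $\mc D^k$ is $-k\|\la\|^2$. By Proposition~\ref{prop:KN}, applied over affine open subsets of $S$, the strata with $\|\la\|>c$ do not contribute. Base change holds because $\Bun^{\le R}$ is of finite type. For each of the remaining strata only finitely many terms \eqref{eq:pieces} have a part of weight zero. The centers, including the semistable locus, are stacks of semistable bundles for Levi subgroups and have projective good moduli spaces. Hence the direct image has bounded coherent cohomology.
\end{proof}

\subsection{The Borel--Weil--Bott Theorem}
Fix a level $k\ge1$. A dominant weight $\mu$ is \emph{regular} if $(\mu+\varrho,\alpha)\notin(k+h)\ZZ$ for all roots $\alpha$. In this case $\mu+\varrho$ is conjugate, under the Weyl group and translations by $(k+h)Q^\vee$, to $\bar\mu+\varrho$ for a unique dominant weight $\bar\mu$ with $(\bar\mu,\theta)\le k$. The \emph{length} of $\mu$ is
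\[
 \ell(\mu):=\sum_{\alpha>0}\left\lfloor\frac{(\mu+\varrho,\alpha)}{k+h}\right\rfloor\,.
\]
Let $V(\mu)$ be the irreducible representation with highest weight $\mu$.

\begin{prop}[Teleman, \cite{Tel98}] \label{prop:BWB}
 Let $x_1,\ldots,x_p\in X$ be distinct points. The cohomology of $\mc D^k\otimes\bigotimes_iV(\mu_i)_{x_i}$ on $\Bun$ vanishes unless all $\mu_i$ are regular. If they are, it is concentrated in degree $\sum_i\ell(\mu_i)$, where it is isomorphic to $H^0(\Bun,\mc D^k\otimes\bigotimes_iV(\bar\mu_i)_{x_i})$.
\end{prop}

\subsection{The Index Formula}
We write $z^\chi$ for the value of a weight $\chi$ at $z\in T$, and for $\nu\in\ft$ we let $\partial_\nu$ be the derivation with $\partial_\nu z^\chi=(\chi,\nu)z^\chi$. Let $\nu_1,\nu_2,\ldots$ be the simple coroots. Let $F_k$ be a set of representatives for the Weyl orbits of those $z\in T$ which satisfy
\[
 z^{(k+h)\nu_i}=1\quad\text{for all }i\,,\qquad \Delta(z):=\prod_{\alpha}(1-z^\alpha)\ne0\,,
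\]
where the product is over all roots. For a representation $V$ let $\mc I(V)$ be the class of $R\pi_*(\mc E_V\otimes\omega_X^{1/2})$ in topological K-theory. We extend $\mc I$ linearly and identify representations with their characters.

\begin{prop}[Teleman--Woodward, {\cite[Theorem 2.15]{TW}}] \label{prop:TW}
 Let $\psi\in t\,R(G)_\QQ[[t]]$. For $z\in F_k$ let $z_t\in T(\CC[[t]])$ be the unique solution of
 \[
  z_t^{(k+h)\nu_i}=\exp\big(\partial_{\nu_i}\psi(z_t)\big)\quad\text{for all }i\,,\qquad z_0=z\,,
 \]
 and set $H(z_t):=\det\big((k+h)(\nu_i,\nu_j)-\partial_{\nu_i}\partial_{\nu_j}\psi(z_t)\big)_{i,j}$. Then, for every representation $U$,
 \[
  \chi\big(\Bun,\mc D^k\otimes\exp(\mc I(\psi))\otimes U_{x_0}\big)=\sum_{z\in F_k}\left(\frac{H(z_t)}{\Delta(z_t)}\right)^{g-1}\Tr(z_t|U)\,.
 \]
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theta Functions of Decorated Swamps}
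This section introduces the moduli stack and its theta bundle, and ends with the statement of the main result.

\subsection{Decorated Swamps}
Fix two non-zero representations $V_1$ and $V_2$ of $G$, a smooth closed $G$-invariant subvariety $Z\subset\PP(V_2)$ and a line bundle $L$ of degree $l$ on $X$.

\begin{mydef}
 A \emph{decorated swamp} is a triple $(E,[\phi],s)$. Here $E$ is a $G$-bundle, $\phi:E_{V_1}\to L$ is a non-zero homomorphism, considered up to a scalar, and $s$ is a point of $E_{|x_0}\times^GZ$. We denote the stack of decorated swamps by $\mc M$.
\end{mydef}

We regard $s$ as a linear form on $E_{V_2|x_0}$, defined up to a scalar. For the trivial representation $V_2=\CC$ there is no local decoration.

\subsection{Stability}
For a filtration $\la$ of $E$ we define
\[
 \mu_1(\la):=\max\{a\,|\,\phi(E_{V_1}^{\ge a})\ne0\}\,,\qquad \mu_2(\la):=\max\{a\,|\,s(E^{\ge a}_{V_2|x_0})\neq0\}\,.
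\]
Fix positive integers $k$, $m$ and $n$ and set $\delta_1:=m/k$, $\delta_2:=n/k$.

\begin{mydef}
 A decorated swamp is \emph{$(\delta_1,\delta_2)$-semistable} if every filtration $\la$ satisfies
 \[
  w(\la):=kM(\la)+m\mu_1(\la)+n\mu_2(\la)\ge0\,.
 \]
 We write $\mc M^\sst\subset\mc M$ for the semistable locus.
\end{mydef}

\subsection{The Theta Bundle}
Let $\mc N_1$ and $\mc N_2$ be the line bundles on $\mc M$ with fibers $(\CC\phi)^\vee$ and $(\CC s)^\vee$. The \emph{theta bundle} is
\[
 \Theta:=\mc D^k\otimes\mc N_1^{m}\otimes\mc N_2^{n}\,.
\]
Given a filtration $\la$ of $y=(E,[\phi],s)$, the decorations induce non-zero maps on the graded pieces of weights $\mu_1(\la)$ and $\mu_2(\la)$. Extending these by zero gives a decorated swamp $\gr y$ with underlying bundle $\gr E$. For rational $\la$ this describes the filtered and graded objects of $\mc M$, and the weight of $\Theta$ at $\gr y$ is $w(\la)$.

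\begin{rem} \label{rem:Beck}
 Let $G=\SL(r)$ and $Z=\PP(V_2)$, and suppose that $V_1$ and $V_2$ come from homogeneous representations of $\GL(r)$. Then our notion of semistability is the one of \cite{Beck}. If $V_2$ is contained in a sum of copies of $(\CC^r)^{\otimes a_2}$, then $\lev(V_2)\le a_2$. For $a_2\delta_2<1$ Beck constructs a projective moduli space as a GIT quotient. Its closed subscheme $\mathrm M$ defined by fixing $\det(E)\cong\mc O_X$ and $L$ is a good moduli space $q:\mc M^\sst\to\mathrm M$. In particular $H^i(\mc M^\sst,\Theta)=H^i(\mathrm M,q_*\Theta)$.
\end{rem}

From now on we assume $H^i(Z,\mc O(n))=0$ for $i>0$ and set $U:=H^0(Z,\mc O(n))$. A high power of a weight vector of $U$ extends to $\PP(V_2)$. Hence the weights of $U$ lie in $n$ times the convex hull of the weights of $V_2$. We define
\[
 c:=\delta_1\|V_1\|+\delta_2\|V_2\|\,,\qquad
 \ka:=\begin{cases}k+h&\text{if $V_2$ is trivial,}\\ k+1-n\lev(V_2)&\text{otherwise.}\end{cases}
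\]
In the next two formulas $\chi$ runs through the weights of $V_1$ with multiplicities. For $z\in F_k$ let $z_t\in T(\CC[[t]])$ be the solution of
\begin{equation} \label{eq:Bethe}
 z_t^{(k+h)\nu_i}=\prod_\chi(1-tz_t^\chi)^{(\chi,\nu_i)}\quad\text{for all }i\,,\qquad z_0=z\,,
\end{equation}
and set
\begin{equation} \label{eq:Hessian}
 H(z_t):=\det\left((k+h)(\nu_i,\nu_j)+\sum_\chi(\chi,\nu_i)(\chi,\nu_j)\frac{tz_t^\chi}{1-tz_t^\chi}\right)_{i,j}.
\end{equation}

\begin{thm} \label{main_thm}
 Suppose $\delta_2\lev(V_2)<1$ and $l\ge2g+3c\|V_1\|$.
 \begin{enumerate}
  \item The Euler characteristic of $\Theta$ on $\mc M^\sst$ is the coefficient of $t^m$ in
  \begin{equation} \label{eq:Verlinde}
   \sum_{z\in F_k}\left(\frac{H(z_t)}{\Delta(z_t)}\right)^{g-1}\frac{\Tr(z_t|U)}{\det(1-tz_t|V_1)^{l+1-g}}\,.
  \end{equation}
  \item If $\hgt(V_1)<\ka$, then $H^i(\mc M^\sst,\Theta)=0$ for all $i>0$. The above coefficient is then the dimension of $H^0(\mc M^\sst,\Theta)$.
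  \item Conversely, let $V$ be a representation with $\hgt(V)\ge k+h$. There is an $m$ such that for $V_1=V^{\oplus m}$, $V_2=\CC$ and all $L$ of sufficiently large degree we have $H^i(\mc M^\sst,\Theta)\ne0$ for some $i>0$.
 \end{enumerate}
\end{thm}

The following two sections contain the two halves of the argument. They are combined in Section~\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing on the Stack of Bundles}
\label{sec:vanishing}
In this section $U$ may be any representation with $\lev(U)\le k$. We put $\ka(U):=k+h$ if $U$ is trivial and $\ka(U):=k+1-\lev(U)$ otherwise. Our aim is to bound the cohomological degrees of tensor products of complexes of the form $R\pi_*(\mc E_A\otimes B)$.

\subsection{Estimates for the Length}
The first estimate has no error term. This is what makes the final bound sharp.

\begin{lemma} \label{lem:length}
 Every regular dominant weight $\mu$ satisfies $\ell(\mu)\le\hgt(\mu)/(k+h)$.
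\end{lemma}
\begin{proof}
 Set $x:=(\mu+\varrho)/(k+h)$ and $y:=(\bar\mu+\varrho)/(k+h)$. Then $0<(y,\alpha)<1$ for all positive roots, and $ux\equiv y$ modulo $Q^\vee$ for an element $u$ of the Weyl group. For $\alpha>0$ the fractional part of $(x,\alpha)$ is $(y,u\alpha)$ if $u\alpha>0$, and $1+(y,u\alpha)$ otherwise. Let $e$ be the number of roots of the second kind. We obtain
 \[
  \ell(\mu)=(x,2\varrho)-f(y)\,,\qquad\text{where } f(v):=e+2(v,u\varrho)\,.
 \]
 The affine function $f$ is a sum of terms which are non-negative on the closed fundamental alcove. The point $\bar\mu/k$ lies in this alcove, and $y$ is the convex combination of $\bar\mu/k$ and $\varrho/h$ with coefficients $k/(k+h)$ and $h/(k+h)$. Hence
 \[
  (k+h)f(y)\ge hf(\varrho/h)=he+2(\varrho,u\varrho)\,.
 \]
 The vector $\ga:=\varrho-u\varrho$ is a sum of $e$ distinct positive roots $\beta_1,\ldots,\beta_e$. The Cauchy--Schwarz inequality gives
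 \[
  \|\ga\|^2=\sum_{i=1}^e(\beta_i,\ga)\le\sqrt e\,\Big(\sum_{\alpha>0}(\alpha,\ga)^2\Big)^{1/2}=\sqrt{he}\,\|\ga\|\,.
 \]
 Thus $he\ge\|\ga\|^2=2(\varrho,\varrho)-2(\varrho,u\varrho)$. (This also follows from Kostant's bound for the Casimir operator on $\bigwedge^e\mathfrak g$, see \cite{Kos}.) We conclude that $(k+h)f(y)\ge(\varrho,2\varrho)$, and therefore $(k+h)\ell(\mu)\le(\mu,2\varrho)$.
\end{proof}

\begin{lemma} \label{lem:length_marked}
 Let $A$ be a representation and $V(\mu)\subset U\otimes A$ with $\mu$ regular. Then $\ell(\mu)\le\hgt(A)/\ka(U)$.
\end{lemma}
\begin{proof}
 For trivial $U$ this is Lemma~\ref{lem:length}. Otherwise write $\mu=\eta+\ga$, where $\eta$ is a highest weight of $U$ and $\ga$ is a weight of $A$. For a positive root $\alpha$ we have
 \[
  (\eta+\varrho,\alpha)\le\lev(U)+h-1=k+h-\ka(U)\,.
 \]
 If $\alpha$ contributes $i\ge1$ to $\ell(\mu)$, it follows that $(\ga,\alpha)\ge(i-1)(k+h)+\ka(U)\ge i\ka(U)$. Summing over $\alpha$ gives $\ka(U)\ell(\mu)\le\hgt(\ga)$.
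\end{proof}

\subsection{Colliding Points}
\begin{thm} \label{thm:amplitude}
 Let $A_1,\ldots,A_m$ be representations of $G$ and let $B_1,\ldots,B_m$ be arbitrary vector bundles on $X$. Set $e_i:=1+\lfloor\hgt(A_i)/\ka(U)\rfloor$. Then
 \[
  H^j\Big(\Bun,\mc D^k\otimes U_{x_0}\otimes\bigotimes_{i=1}^mR\pi_*(\mc E_{A_i}\otimes B_i)\Big)=0\qquad\text{for }j>e:=e_1+\cdots+e_m\,.
 \]
\end{thm}
\begin{proof}
 Let $\mc A$ be the vector bundle on $X^m\times\Bun$ obtained as the tensor product of the pullbacks of the $\mc E_{A_i}$ along the $m$ projections to $X\times\Bun$. Consider the direct image
 \begin{equation} \label{eq:K}
  \mc K:=Rp_*(\mc D^k\otimes U_{x_0}\otimes\mc A)
 \end{equation}
 on $X^m$. By Corollary~\ref{cor:truncation} it is perfect and can be computed fiberwise. By the K\"unneth formula the group in the statement is $H^j(X^m,\mc K\otimes(B_1\boxtimes\cdots\boxtimes B_m))$.

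 Let $x=(x_1,\ldots,x_m)$ be a point with exactly $b$ distinct coordinates, and let $I_1,\ldots,I_b$ be the corresponding partition of $\{1,\ldots,m\}$. The derived fiber of $\mc K$ at $x$ is described by Proposition~\ref{prop:BWB}. The point belonging to a block $I$ carries the representation $\bigotimes_{i\in I}A_i$, tensored with $U$ if that point is $x_0$. Since $\ka(U)\le k+h$, Lemmas~\ref{lem:length} and~\ref{lem:length_marked} show that a regular highest weight $\mu$ of this representation satisfies
 \[
  \ell(\mu)\le\sum_{i\in I}\frac{\hgt(A_i)}{\ka(U)}<\sum_{i\in I}e_i\,,\qquad\text{hence}\qquad\ell(\mu)\le\sum_{i\in I}e_i-1\,.
 \]
 If no coordinate equals $x_0$, then $U$ contributes length zero. The fiber of $\mc K$ at $x$ therefore lies in degrees at most $e-b$. By Nakayama's lemma the cohomology sheaf $\mc H^a(\mc K)$ vanishes at $x$ for $a>e-b$.

 Thus $\mc H^a(\mc K)$ is supported on the points with at most $e-a$ distinct coordinates. This set has dimension at most $e-a$. It follows that $H^i(X^m,\mc H^a(\mc K)\otimes(B_1\boxtimes\cdots\boxtimes B_m))$ vanishes for $i+a>e$, and the hypercohomology spectral sequence proves the claim.
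\end{proof}

For a representation $V$ we define
\[
 \mc W(V):=R\pi_*(\mc E_V^\vee\otimes L)^\vee\cong R\pi_*(\mc E_V\otimes\omega_X\otimes L^{-1})[1]\,.
\]
The derived stack of all pairs $(E,\phi:E_V\to L)$ is the relative spectrum of $\Sym\mc W(V)$ over $\Bun$. The next result says that $\mc D^k\otimes U_{x_0}$ has no higher cohomology on this stack, in any weight for the scaling of $\phi$.

\begin{cor} \label{cor:vanishing}
 If $\hgt(V)<\ka(U)$, then for every line bundle $L$ and every $m\ge0$
 \[
  H^i(\Bun,\mc D^k\otimes U_{x_0}\otimes\Sym^m\mc W(V))=0\qquad\text{for }i>0\,.
 \]
\end{cor}
\begin{proof}
 The complex $\Sym^m\mc W(V)$ is a direct summand of $\mc W(V)^{\otimes m}$. Apply Theorem~\ref{thm:amplitude} with $e_i=1$ for all $i$.
\end{proof}

\subsection{Sharpness}
\begin{prop} \label{prop:sharp}
 Suppose $\hgt(V)\ge k+h$. There are positive integers $m$ and $i$ such that $H^i(\Bun,\mc D^k\otimes\Sym^m\mc W(V^{\oplus m}))\ne0$ for all $L$ of sufficiently large degree.
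\end{prop}
\begin{proof}
 Choose a highest weight $\chi$ of $V$ with $\hgt(\chi)\ge k+h$, and choose $m$ such that $\mu:=m\chi$ lies in $(k+h)Q^\vee$. Then $\mu$ is regular, $\bar\mu=0$ and
 \[
  \ell(\mu)=\frac{m\hgt(\chi)}{k+h}\ge m\,.
 \]
 Let $\mc K$ be the complex \eqref{eq:K} for $U=\CC$ and $A_1=\cdots=A_m=V$. We have $V(\mu)\subset V^{\otimes m}$, and $H^0(\Bun,\mc D^k)\ne0$ by the classical Verlinde formula. By Proposition~\ref{prop:BWB} the fiber of $\mc K$ at every point of the small diagonal has cohomology in degree $\ell(\mu)\ge m$.

 All fibers of $\mc K$ lie in non-negative degrees, so the dual complex $\mc K^\vee$ lies in non-positive degrees. Assume that it is a sheaf. The local ring of $X^m$ at the generic point of the small diagonal is regular of dimension $m-1$. Near a general point of the diagonal $\mc K^\vee$ then has a free resolution of length at most $m-1$, which contradicts the previous paragraph. Hence $\mc H^{-i}(\mc K^\vee)\ne0$ for some $i>0$.

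 Serre duality on $X^m$ gives
 \[
  H^i(\Bun,\mc D^k\otimes\mc W(V)^{\otimes m})^\vee\cong H^{-i}(X^m,\mc K^\vee\otimes L^{\boxtimes m})\,.
 \]
 For $\deg(L)\gg0$ the cohomology sheaves of $\mc K^\vee\otimes L^{\boxtimes m}$ are globally generated and have no higher cohomology. The right hand side is then non-zero. Finally, $\mc W(V)^{\otimes m}$ is the multilinear summand of $\Sym^m(\mc W(V)^{\oplus m})=\Sym^m\mc W(V^{\oplus m})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the Semistable Locus}
\label{sec:comparison}
We now show that the groups studied in Section~\ref{sec:vanishing} are the cohomology groups of $\Theta$ on $\mc M^\sst$. For this purpose we stratify the unstable locus. Throughout the section we assume $n\lev(V_2)<k$.

\subsection{The Canonical Filtration}
Let $y=(E,[\phi],s)$ be a decorated swamp. For a fixed parabolic reduction, $M$ is linear in $\la$, and $\mu_i(\la)$ is the maximum of $(\chi,\la)$ over some set of weights $\chi$ of $V_i$. Hence $m\mu_1+n\mu_2$ belongs to a finite list of convex piecewise linear functions with rational coefficients and Lipschitz constant $kc$.

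\begin{lemma} \label{lem:convex}
 The function $w$ is convex on every apartment.
\end{lemma}
\begin{proof}
 The function $\mu_1$ is computed on the generic fiber, so it is a maximum of linear forms on the whole apartment. The function $kM+n\mu_2$ is continuous, piecewise linear and convex on each closed Weyl chamber. It remains to check convexity across a general point of the wall between two adjacent chambers $C$ and $C'$. Let $\alpha$ be the root which vanishes on the wall and is positive on $C$. We compare the two derivatives in the direction $\alpha$.

 The chambers define Borel reductions of $E$ which refine the same reduction to a parabolic subgroup of semisimple rank one. They correspond to two distinct sections of a $\PP^1$-bundle over $X$. If $b\ge0$ is the intersection number of these sections, the degrees of the reductions, viewed in the apartment, satisfy $d_{C'}-d_C=b\alpha^\vee$. On passing from $C'$ to $C$ the derivative of $kM$ therefore increases by $2kb$.

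 If $b=0$, the two Borel subgroups at $x_0$ are distinct. The filtrations in $C\cup C'$ then restrict at $x_0$ to two adjacent chambers of one apartment, and $\mu_2$ is convex across the wall. If $b\ge1$, we use that both derivatives of $\mu_2$ are of the form $(\chi,\alpha)$ for a weight $\chi$ of $V_2$. The derivative of $n\mu_2$ thus decreases by at most $2n\lev(V_2)<2kb$.
\end{proof}

\begin{prop} \label{prop:canonical}
 The function $w(\la)+\frac12\|\la\|^2$ attains its minimum at a unique filtration $\la_y$. This filtration is rational and has the following properties.
 \begin{enumerate}
  \item We have $w(\la_y)=-\|\la_y\|^2$, and $\|\la_y\|$ is the smallest number $\iota\ge0$ with $w(\la)\ge-\iota\|\la\|$ for all $\la$. In particular, $y$ is semistable if and only if $\la_y=0$.
  \item We have $\big|\,\|\la_y\|-k\iota(E)\big|\le kc$, and the degree $d$ of $\la_y$ satisfies $\|\la_y-kd\|\le kc$.
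  \item A filtration $\la$ is the minimizer for $y$ if and only if the induced filtration is the minimizer for $\gr y$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Every filtration is refined by a Borel reduction. For the degree $d$ of such a reduction, the integers $(\varpi,d)$ attached to the fundamental weights $\varpi$ are bounded above. Among the Borel reductions with a given function $m\mu_1+n\mu_2$, only finitely many of these tuples of integers are maximal, by Dickson's lemma. Hence it suffices to minimize finitely many functions on the dominant chamber, and a rational minimizer exists. It is unique by Lemma~\ref{lem:convex}, since any two filtrations lie in an apartment.

 Minimizing along rays gives (1). The first inequality in (2) follows from (1) and the estimate $|w(\la)-kM(\la)|\le kc\|\la\|$. For the second we vary $\la_y$ in the open cone of vectors with the same parabolic subgroup. There $kM+\frac12\|\cdot\|^2$ has gradient $\la-kd$, and the remaining term has Lipschitz constant $kc$.

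 By convexity, $\la$ is the minimizer as soon as it is a local minimizer on every segment starting at $\la$. The initial part of such a segment has the form $\la+\varepsilon\nu$ and belongs to one Borel reduction refining $E_P$. These reductions correspond to the Borel reductions of the Levi bundle, so they are the same for $y$ and $\gr y$, with the same degrees. For small $\varepsilon$ the numbers $\mu_i(\la+\varepsilon\nu)$ depend only on the maps induced by $\phi$ and $s$ on the graded pieces of weight $\mu_i(\la)$. Hence $w(\la+\varepsilon\nu)$ is the same for $y$ and $\gr y$. This proves (3).
\end{proof}

The \emph{type} of a filtration is the tuple $\tau=(\la,d,\mu_1(\la),\mu_2(\la))\in\ft^2\times\RR^2$. By (2), only finitely many types of canonical filtrations $\la_y$ occur over $\Bun^{\le R}$. Indeed, $d$ lies in a bounded part of a lattice, and $\la_y$ is determined by $P$, $d$ and a function from our finite list.

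\subsection{Specialization}
The degeneration to a chain of torus orbits in the next proof is an argument used by Fulton--Woodward \cite{FW}.

\begin{lemma} \label{lem:specialization}
 Consider a family of decorated swamps over a smooth pointed curve $(S,0)$, and a family of filtrations of constant type $\tau=(\la,d,a_1,a_2)$ over $S\setminus\{0\}$. Let $w_\tau$ be their common value of $w$. Then the fiber over $0$ has a filtration with the same vector $\la$ and with $w\le w_\tau$. The inequality is strict unless, after a finite base change, the family extends over $0$ with the same type.
\end{lemma}
\begin{proof}
 We view the reductions as sections of $E/P\to X$, marked at $x_0$, and take their limit as pointed stable maps. The limit consists of a section $\sigma$ and of curves in fibers. The real line bundle on $E/P$ associated with $-\la$ is ample on the fibers, and its degree on a section is $M$. Let $e\ge0$ be its degree on the vertical part of the limit. Then the filtration defined by $\sigma$ has $M=-(\la,d)-e$.

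 The conditions $\phi(E_{V_1}^{>a_1})=0$ and $s(E_{V_2|x_0}^{>a_2})=0$ are closed on the flag bundle. Hence $\mu_1\le a_1$ for $\sigma$, and $\mu_2\le a_2$ at the limit $v\in(E/P)_{|x_0}$ of the marked point. The points $v$ and $\sigma(x_0)$ are equal or are joined in the fiber by a connected curve of degree at most $e$.

 Choose a maximal torus in the automorphism group of $E_{|x_0}$ which fixes both points. By Borel's fixed point theorem for the Chow variety we may assume that the curve is invariant. It then contains a chain of closures of one-dimensional orbits from $v$ to $\sigma(x_0)$. The fixed points correspond to the Weyl conjugates $\la'$ of $\la$. The value of $\mu_2$ at $\la'$ is the maximum of $(\chi,\la')$ over those weights of $V_2$ on which $s$ does not vanish. A link of the chain joins some $\la'$ to $\la'-(\la',\alpha^\vee)\alpha$ and has degree $|(\la',\alpha^\vee)|$. Along this link $\mu_2$ changes by at most $|(\la',\alpha^\vee)|\lev(V_2)$. Therefore $\mu_2\le a_2+e\lev(V_2)$ for $\sigma$, and
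 \[
  w\le w_\tau-\big(k-n\lev(V_2)\big)e\,.
 \]
 If $w=w_\tau$, then $e=0$, so the limit is the section $\sigma$, and moreover $\mu_1=a_1$ and $\mu_2=a_2$.
\end{proof}

\subsection{The Stratification}
For $R\ge0$ let $\mc U_R\subset\mc M$ be the preimage of $\Bun^{\le R}$, and let $\mc V_R$ be the locus where $\|\la_y\|\le kR$. By Proposition~\ref{prop:canonical} we have
\begin{equation} \label{eq:chain}
 \mc M^\sst=\mc V_0\subset\mc U_c\subset\mc V_{2c}\subset\mc U_{3c}\,.
\end{equation}
From now on we assume $l\ge2g+3c\|V_1\|$. Over $\Bun^{\le3c}$ all Harder--Narasimhan slopes of $E_{V_1}^\vee\otimes L$ are then at least $2g$. Hence $\mc W(V_1)$ is a vector bundle of positive rank there, and $\mc U_{3c}$ is the fiber product of $\PP(\mc W(V_1))$ with a bundle with fiber $Z$. In particular, $\mc U_{3c}$ is smooth.

\begin{prop} \label{prop:strata}
 The loci $\mc V_R$ are open. Let $0<R\le2c$. The points $y$ for which $\la_y$ has a given type $\tau$ with $\|\la\|=kR$ form a Kempf--Ness stratum of $\mc V_R$.
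\end{prop}
\begin{proof}
 The stack $\mc F_\tau$ of decorated swamps with a filtration of type $\tau$ is representable, separated and of finite type over $\mc M$. Locally only finitely many canonical types occur, so the function $y\mapsto\|\la_y\|$ is constructible. By Lemma~\ref{lem:specialization} it does not decrease under specialization. Hence $\mc V_R$ is open.

 Let $\mc S_\tau\subset\mc F_\tau$ be the preimage of $\mc V_R$. Since $w_\tau=-\|\la\|^2$, it consists exactly of those filtrations of type $\tau$ which are canonical. By Proposition~\ref{prop:canonical} it is preserved by $\gr$, and the fibers of $\mc S_\tau\to\mc V_R$ have at most one point. For a family inside $\mc V_R$ the inequality in Lemma~\ref{lem:specialization} cannot be strict. Thus $\mc S_\tau\to\mc V_R$ is proper.

 It remains to show that this morphism is unramified. This is an open condition, and every point specializes to its graded object. So let $y$ be graded. A tangent vector to the fiber is a section $\xi$ of the part of negative weight in $\operatorname{ad}(E)$, such that $\phi\circ\xi$ vanishes on $E_{V_1}^{>a_1}$ and $s\circ\xi$ vanishes on $E_{V_2|x_0}^{>a_2}$. Since $\phi$ and $s$ are concentrated in the weights $a_1$ and $a_2$, and $\xi$ lowers weights, this means $\phi\circ\xi=0$ and $s\circ\xi=0$. Then $\exp(\xi)$ is an automorphism of $y$. It must preserve the canonical filtration, and hence $\xi=0$.
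\end{proof}

\begin{cor} \label{cor:comparison}
 There is an isomorphism
 \[
  R\Gamma(\mc M^\sst,\Theta)\cong R\Gamma\big(\Bun,\mc D^k\otimes U_{x_0}\otimes\Sym^m\mc W(V_1)\big)\,.
 \]
\end{cor}
\begin{proof}
 Over $\Bun^{\le3c}$ the derived direct image of $\Theta$ is $\mc D^k\otimes U_{x_0}\otimes\Sym^m\mc W(V_1)$. On the center of any Harder--Narasimhan stratum the complex $U_{x_0}\otimes\Sym^m\mc W(V_1)$ has weights at most $kc\|\la\|$. By Corollary~\ref{cor:truncation} the right hand side equals $R\Gamma(\mc U_R,\Theta)$ for $c\le R\le3c$.

 The inclusions \eqref{eq:chain} give three restriction maps
 \[
  R\Gamma(\mc U_{3c},\Theta)\to R\Gamma(\mc V_{2c},\Theta)\to R\Gamma(\mc U_c,\Theta)\to R\Gamma(\mc V_0,\Theta)\,.
 \]
 We have just seen that the composition of the first two is an isomorphism. The stack $\mc V_0$ is obtained from $\mc V_{2c}$ by removing finitely many Kempf--Ness strata, in order of decreasing $\|\la\|$. On their centers $\Theta$ has weight $-\|\la\|^2<0$. By Proposition~\ref{prop:KN} the composition of the last two maps is an isomorphism as well. Hence all three maps are isomorphisms.
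\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main_thm}}
\label{sec:proof}
What is left is the evaluation of the index. The computation with Adams operations is the one used for differentials in \cite{TW} and for Higgs bundles in \cite{HL16,AGP}.

\begin{lemma} \label{lem:index}
 For every line bundle $L$ the series $\sum_mt^m\chi(\Bun,\mc D^k\otimes U_{x_0}\otimes\Sym^m\mc W(V_1))$ equals \eqref{eq:Verlinde}.
\end{lemma}
\begin{proof}
 In topological K-theory we have $[\mc W(V_1)]=-\mc I(V_1)+(l+1-g)[V_{1,x_0}]$. The Adams operations $\Psi^p$ satisfy
 \[
  \sum_mt^m\Sym^m=\exp\Big(\sum_{p\ge1}\frac{t^p}{p}\Psi^p\Big)\,,\qquad\Psi^p\,\mc I(V)=\frac1p\,\mc I(\Psi^pV)
 \]
 with rational coefficients. The second identity follows from the Grothendieck--Riemann--Roch theorem. Therefore
 \[
  \sum_mt^m[\Sym^m\mc W(V_1)]=\exp(\mc I(\psi))\otimes\Big(\sum_jt^j[\Sym^jV_{1,x_0}]\Big)^{l+1-g},\qquad\psi(z):=-\sum_\chi\sum_{p\ge1}\frac{t^pz^{p\chi}}{p^2}\,.
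 \]
 The second factor has the character $\det(1-tz|V_1)^{-(l+1-g)}$. Furthermore
 \[
  \partial_\nu\psi=\sum_\chi(\chi,\nu)\log(1-tz^\chi)\,,\qquad-\partial_\nu\partial_{\nu'}\psi=\sum_\chi(\chi,\nu)(\chi,\nu')\frac{tz^\chi}{1-tz^\chi}\,.
 \]
 With this $\psi$ the data in Proposition~\ref{prop:TW} become \eqref{eq:Bethe} and \eqref{eq:Hessian}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
 Corollary~\ref{cor:comparison} transfers all three statements to $\Bun$. Part (1) is then Lemma~\ref{lem:index}. We have $\lev(U)\le n\lev(V_2)<k$ and $\ka(U)\ge\ka$, so part (2) follows from Corollary~\ref{cor:vanishing}. Part (3) is Proposition~\ref{prop:sharp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
We conclude by making the theorem explicit for the classical decorations. In the first two subsections there is no local decoration.

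\subsection{Vector Bundles with Tensors}
Let $G=\SL(r)$, so that $h=r$. For $V_1=V^{\oplus b}$ we obtain vanishing in the following ranges, for every multiplicity $b$.
\[
\begin{array}{l|c|c|c}
 \text{decoration}&V&\hgt(V)&\text{levels}\\ \hline
 \text{homomorphisms }E\to L&\CC^r&r-1&\text{all }k\ge1\\
 \text{alternating forms}&\bigwedge^2\CC^r&2r-4&k\ge r-3\\
 \text{quadratic forms}&\Sym^2\CC^r&2r-2&k\ge r-1\\
 \text{twisted Higgs fields}&\mathfrak{sl}(r)&2r-2&k\ge r-1\\
 \text{tensors of order }a&(\CC^r)^{\otimes a}&a(r-1)&k>a(r-1)-r
\end{array}
\]
By Theorem~\ref{main_thm}(3), no further level $k\ge1$ works for all $b$.

For the adjoint representation of an arbitrary group the condition reads $k\ge h-1$. For one Higgs field twisted by $\omega_X$, vanishing on the stack is known at every positive level \cite{FT,HL16}. Our result shows that this phenomenon does not persist for tuples of twisted Higgs fields.

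\begin{rem}
 For vector bundles, part (2) of the theorem holds for every fixed determinant $\Lambda$, if $V_1$ and $V_2$ are homogeneous representations of $\GL(r)$ and $l$ is replaced by $l-\mu(E_{V_1})$ in the hypothesis. The only step which needs a new argument is the bound on the degrees in Proposition~\ref{prop:BWB}. Choose a point $x$ different from the $x_i$ and write $\Lambda\cong N^{\otimes r}(-ex)$ with $0\le e<r$. The inclusions $E\otimes N^{-1}\subset E'$ whose quotient $Q$ is an $e$-dimensional vector space at $x$ form a Grassmann bundle over both the stack of the $E$ and the stack of the $E'$, and $\det(E')$ is trivial. The two determinant line bundles differ by $\det(Q)$. Taking direct images adds at $x$ a representation with highest weight $k\varpi_e$, which has length zero.
\end{rem}

\subsection{Rank Two Bundles with Several Sections}
Let $G=\SL(2)$ and $V_1=(\CC^2)^{\oplus b}$. For $1\le j\le k+1$ let $z_j\in\CC[[t]]$ be the solution of
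\[
 z^{2k+4}=\left(\frac{1-tz}{1-tz^{-1}}\right)^{b}\,,\qquad z_j(0)=e^{\pi ij/(k+2)}\,.
\]
For every level $k\ge1$ and every $l\ge2g+3m/(2k)$, the dimension of $H^0(\mc M^\sst,\Theta)$ is the coefficient of $t^m$ in
\[
 \sum_{j=1}^{k+1}\left(\frac{2k+4+\frac{btz_j}{1-tz_j}+\frac{bt}{z_j-t}}{2-z_j^2-z_j^{-2}}\right)^{g-1}\big((1-tz_j)(1-tz_j^{-1})\big)^{-b(l+1-g)}\,.
\]
The case $b=1$ belongs to the setting of \cite{Tha}. The constant term of the series is the classical Verlinde sum.

\subsection{Parabolic Structures and Level Structures}
Let $\eta$ be a dominant weight with $(\eta,\theta)<k$ and take $n=1$. If $V_2=V(\eta)$ and $Z$ is the closed orbit in $\PP(V_2)$, the local decoration is a parabolic structure of weight $\eta/k$, and $U=V(\eta)$.

Now let $\eta$ be strictly dominant, and let $Z$ be the wonderful compactification of the adjoint group, embedded by the line bundle attached to $\eta$, with $G$ acting from one side. For $G=\SL(r)$ the local decoration is a level structure given by a complete homomorphism, as in \cite[\S7.2]{Beck}. Ample line bundles on $Z$ have no higher cohomology, and
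\[
 \Tr(z|U)=\sum_{\mu}\dim V(\mu)\cdot\Tr(z|V(\mu))\,,
\]
where $\mu$ runs through the dominant weights for which $\eta-\mu$ is a sum of positive roots (see \cite{DCP}). In both cases \eqref{eq:Verlinde} counts the theta functions as soon as $\hgt(V_1)<k+1-(\eta,\theta)$.

\subsection{Decorations with Quadratic Equations}
Many global decorations are subject to quadratic equations. Examples are commuting Higgs fields and the zeros of a moment map. Such equations are given by a subrepresentation $A\subset\Sym^2V$. The structure sheaf of their derived zero locus is a Koszul complex with terms
\[
 \Sym^i\mc W(V)\otimes\Sym^j\big(R\pi_*(\mc E_A\otimes\omega_X\otimes L^{-2})[2]\big)\,,
\]
of which finitely many occur in each weight $i+2j$. Suppose $\hgt(V)<k+h$. Then $\hgt(A)<2(k+h)$, so in Theorem~\ref{thm:amplitude} every factor belonging to $A$ has $e_i\le2$. It follows that $\mc D^k$ has no higher cohomology, in any weight, on the derived stack of solutions. The bound on the level is the same as without the equations, and $L$ is arbitrary.

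\end{document}
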